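\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bone}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Halving Argument for Low-Degree Reconstruction on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broadcasting on trees is a basic example of an inference problem where an efficient algorithm can succeed although low-degree polynomials do not. Koehler and Mossel showed that if the channel mixes perfectly in $k$ steps, then on a tree of bounded arity with $N$ leaves, degree $N^{\Omega(1)}$ is needed to have any correlation with the root.

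We give a one-paragraph proof of this theorem. Group a set of leaves by their ancestors at depth $k$. The largest group carries no information about the root because the channel has mixed, and every other group is handled by induction because it has at most half of the leaves. At depth $\ell$ this rules out every degree below $2^{\lfloor(\ell-1)/(k-1)\rfloor}$. We show that this threshold is exact for all $k\ge2$ and $\ell\ge1$. In particular, the bound originally printed has two off-by-one errors, and our proof gives its strongest correct form.
\end{abstract}

\section{Introduction}

The degree of the polynomials needed to solve a statistical problem is widely used as a proxy for its computational difficulty; see \cite{Wein} for a survey. Problems on which this proxy gives the wrong answer help to mark its limits, and it is useful to understand them as directly as possible.

Reconstruction on trees is such a problem. A color is sent from the root of a $d$-ary tree through independent copies of a channel $M$, and an observer of the leaves tries to guess it. Counting the leaves of each color works above the Kesten--Stigum threshold $d|\lambda_2(M)|^2=1$ and fails below it \cite{KS,MP}. Other algorithms can do better. If the rows of $M$ are distinct and $d$ is a large constant, a linear-time recursion recovers the root with probability close to one, even when $\lambda_2(M)=0$ \cite{Mossel,MP}. The main theorem of Koehler and Mossel \cite{KM} says that when $\lambda_2(M)=0$, polynomials have exactly zero correlation with the root until their degree reaches a power of the number of leaves.

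In this note we prove that theorem by a single short induction, which uses only the definition of the process. We also check that the resulting bound cannot be improved.

\subsection{Preliminaries}

\paragraph{The broadcast process.}
Let $M$ be a stochastic matrix on $[q]=\{1,\dots,q\}$, where $q\ge2$. Consider the complete $d$-ary tree of depth $\ell\ge1$, where $d\ge2$, with root $\rho$ and a set $L$ of $N=d^\ell$ leaves. The root color $X_\rho$ is drawn from a prior $\nu$. The other colors are drawn level by level: each vertex independently samples from the row of $M$ indexed by its parent's color. We write $X_S=(X_v)_{v\in S}$, and we write $\bP_c$ and $\E_c$ for the process started from $X_\rho=c$. Functions $h:[q]\to\mathbb R$ are column vectors, so $\E_c[h(X_v)]=(M^rh)(c)$ for $v$ at depth $r$.

\paragraph{Channels that mix perfectly.}
We have $\lambda_2(M)=0$ exactly when some power $M^k$ has rank one. All rows of $M^k$ are then the same probability vector $\pi$. Thus a vertex at depth $k$ has law $\pi$ under every $\bP_c$.

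\paragraph{Low-degree polynomials.}
The \emph{(Efron--Stein) degree} of $f:[q]^n\to\mathbb R$ is the least $D$ for which $f$ is a sum of functions that each depend on at most $D$ coordinates. The relevant threshold will be
\[
D_{k,\ell}:=2^{\lfloor(\ell-1)/(k-1)\rfloor}\quad\text{for }k\ge2,
\qquad D_{1,\ell}:=\infty.
\]

\subsection{Our Results}

\paragraph{Results for a known tree.}
The following is the main theorem of \cite{KM}, with its threshold corrected as explained in Remark~\ref{rmk:printed}.

\begin{theorem}[Corollary~\ref{cor:poly} below]\label{thm:main}
Suppose that $M^k$ has rank one, where $k\ge1$. If $f:[q]^L\to\mathbb R$ has degree less than $D_{k,\ell}$, then for every prior $\nu$ and every color $c$,
\begin{equation}\label{eq:zero}
\E\big[f(X_L)\,(\bone(X_\rho=c)-\nu(c))\big]=0.
\end{equation}
\end{theorem}

For $k\ge2$ we have $D_{k,\ell}\ge\frac12N^{a}$ with $a=1/((k-1)\log_2d)$. Koehler and Mossel observed that their bound is tight up to the base of the exponential. In fact $D_{k,\ell}$ is the exact threshold.

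\begin{theorem}[Theorem~\ref{thm:sharp} below]\label{thm:sharp-intro}
For all $q>k\ge2$ there is a channel $M$ on $[q]$, with positive entries, distinct rows and $M^k$ of rank one, that has the following property. For every $d$, every $\ell$ and every prior that is not a point mass, \eqref{eq:zero} fails for some color $c$ and some function $f$ of $D_{k,\ell}$ leaves.
\end{theorem}

\begin{remark}[The printed bound]\label{rmk:printed}
Theorem~6 and Corollary~16 of \cite{KM} assert \eqref{eq:zero}, for $k\le q$, whenever the degree is at most $2^{\lfloor\ell/(k-1)\rfloor}$. Read literally this is false; see Example~\ref{ex:chain}. Two changes are needed. First, the inequality must be strict, as it is in their Theorem~15. Second, $\ell$ must be replaced by $\ell-1$. This costs a factor of two when $k-1$ divides $\ell$, and nothing otherwise. The second change arises because their count assumes a branching within the first $k-1$ edges below the root, and there need not be one.

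By Theorem~\ref{thm:sharp-intro}, Theorem~\ref{thm:main} covers every degree for which their assertion is true when $k<q$. The remaining case $k=q$ is the same as $k=q-1$. Indeed, $M$ acts nilpotently on the $(q-1)$-dimensional space of row vectors with sum zero, so $M^{q-1}$ already has rank one.
\end{remark}

\paragraph{Results for an unknown tree.}
Koehler and Mossel also deduce a lower bound for the following model with many samples.

\begin{defn}[Repeated broadcast model \cite{KM}]\label{def:repeated}
Choose a color $Y^*$ and an ordering $\tau$ of the leaves, uniformly and independently. Given these, run $m$ independent broadcasts with prior $\frac23\delta_{Y^*}+\frac13\mathrm{Uni}([q])$. Independently replace each leaf color by a uniform color with probability $\epsilon\in[0,1)$. The observation $\mathbb X\in[q]^{mN}$ lists the leaves of each broadcast in the order $\tau$.
\end{defn}

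We recover that bound too, with the same change from $\ell$ to $\ell-1$.

\begin{theorem}[Theorem~\ref{thm:unknown} below]\label{thm:unknown-intro}
If $M^k$ has rank one and $f$ has degree less than $D_{k,\ell}$, then $\E[f(\mathbb X)(\bone(Y^*=c)-1/q)]=0$ for every color $c$.
\end{theorem}

\subsection{Further Discussion}

\paragraph{Related work: the original proof.}
The argument in \cite{KM} is the only earlier proof of the exact statement that we know of. It forms the subtree spanned by the root and a set $S$ of leaves. Using the chain rule and several identities for conditional mutual information, it shows that $I(X_\rho;X_S)$ is unchanged when the leaves below an unbranched path of length $k$ are deleted. It repeats this trimming until no such path remains. A separate induction then counts the leaves of the trimmed tree.

We keep their reduction from polynomials to small sets of leaves, and like them we use the fact that $k$ edges erase a color. The spanning subtree, the trimming, the information identities and the counting argument are all replaced by the factorization \eqref{eq:factor} below. Their kernel lower bound and Statistical Query algorithm are separate results, which we do not revisit.

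\paragraph{Related work: general channels.}
Huang and Mossel proved lower bounds for all ergodic channels below the Kesten--Stigum threshold, first for degree of order $\log N$ \cite{HM1} and then for degree $N^{\Omega(1)}$ \cite{HM2}. These results are far more general and their proofs are much longer. They give correlation $e^{-\Omega(\ell)}$, rather than zero correlation up to an explicit degree. The scheme of doubling the degree at a constant cost in depth appears in \cite{HM2}, and our induction has the same outline.

Two other ideas have earlier sources. Mossel and Peres \cite[Lemma~3.2]{MP} proved exact independence for a secret-sharing channel on a tree of depth two by conditioning on the middle level and showing that the resulting factors are constant. Setting aside the largest part, so that every other part has at most half the size, is the familiar heavy/light device \cite{ST}. Our proofs do not rely on any result from these papers.

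\paragraph{Open Problem.}
Theorem~\ref{thm:sharp-intro} concerns the most revealing channel with a given $k$, and other channels can hide the root from many more leaves \cite{MP}. For a fixed $M$ and $d$, can one compute the growth rate in $\ell$ of the least degree that correlates with the root?

\section{Technical Overview}

\paragraph{Failure of low-degree polynomials (Theorem~\ref{thm:main}).}
Cut the tree at depth $k$, which splits a set of leaves into groups. Any one group is independent of the root, however large it is. The only danger is that two groups reveal something jointly. For this, each of the two must depend on the color just above its subtree, so each must be large by induction. Hence the number of leaves needed doubles every $k-1$ levels.

\paragraph{Success at the threshold (Theorem~\ref{thm:sharp-intro}).}
Multiplying two conditionally independent copies of a statistic squares its conditional mean. We choose a channel for which $k-1$ steps turn a quadratic function of the color back into an affine one. Doubling the number of leaves then gains exactly $k-1$ levels.

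\section{Organization}

Section~\ref{sec:lower} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:upper} shows that the threshold is exact, and Section~\ref{sec:unknown} treats the unknown tree.

\section{Known Tree: Lower and Upper Bounds}

We start with the smallest interesting channel, which is the running example of \cite{KM}.

\begin{example}[\cite{Mossel,KM}]\label{ex:chain}
Let
\[
M_0=\begin{bmatrix}1/2&0&1/2\\ 1/4&1/2&1/4\\ 0&1&0\end{bmatrix}.
\]
Every row of $M_0^2$ is $(1/4,1/2,1/4)$, so we may take $k=2$. At depth $\ell=1$ the printed bound of \cite{KM} would cover degrees up to $2$. However, for a leaf $v$ and the uniform prior,
\[
\E\big[\bone(X_v=2)\,(\bone(X_\rho=3)-1/3)\big]=1/3-1/6\ne0.
\]
\end{example}

\subsection{Failure of Low-Degree Polynomials}\label{sec:lower}

\begin{theorem}\label{thm:indep}
Suppose that $M^k$ has rank one. Let $j\ge0$ be an integer with $\ell>j(k-1)$, and let $S\subseteq L$ have $|S|<2^j$. Then for every $x\in[q]^S$, the probability $\bP_c(X_S=x)$ does not depend on $c$.
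\end{theorem}

\begin{proof}
We induct on $j$, for all $\ell$ at once. If $j=0$ then $S$ is empty. Let $j\ge1$, so that $\ell\ge k$. For each vertex $w$ at depth $k$, let $S_w$ be the part of $S$ in the subtree of $w$, and let $A_w$ be the event that $X$ agrees with $x$ on $S_w$. Let $S_v$ be a largest part. For $w\ne v$ we have $|S_w|\le|S|/2<2^{j-1}$, and the parent of $w$ is the root of a tree of depth $\ell-(k-1)>(j-1)(k-1)$. By induction, $A_w$ has the same probability $a_w$ whatever the color of that parent. Given the colors $Z$ at depth $k-1$, the subtrees rooted at depth $k$ are generated independently, each from the color of its parent. Hence
\begin{equation}\label{eq:factor}
\bP_c(X_S=x)=\E_c\Big[\prod_w\bP_c(A_w\mid Z)\Big]
=\E_c\big[\bP_c(A_v\mid Z)\big]\prod_{w\ne v}a_w
=\bP_c(A_v)\prod_{w\ne v}a_w .
\end{equation}
Finally, $\bP_c(A_v)$ does not depend on $c$, because the subtree of $v$ is generated from $X_v$, which has law $\pi$ for every $c$.
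\end{proof}

\begin{corollary}\label{cor:poly}
If $M^k$ has rank one and $f$ has degree less than $D_{k,\ell}$, then \eqref{eq:zero} holds for every prior $\nu$ and every color $c$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:indep} to each summand of $f$, with $j=\lfloor(\ell-1)/(k-1)\rfloor$, or with $j$ arbitrarily large if $k=1$. It shows that $\E_b[f(X_L)]$ has the same value $\alpha$ for all colors $b$. The left side of \eqref{eq:zero} is therefore $\nu(c)\alpha-\nu(c)\alpha=0$.
\end{proof}

\subsection{Success of Polynomials at the Threshold}\label{sec:upper}

Call $g:[q]\to\mathbb R$ \emph{sloped} if $g(c)=a+bc$ for real numbers $a$ and $b\ne0$.

\begin{theorem}\label{thm:sharp}
For all $q>k\ge2$ there is a channel $M$ on $[q]$, with positive entries, distinct rows and $M^k$ of rank one, such that the following holds. For all $d\ge2$ and $\ell\ge1$, there is a function $f_\ell$ of $D_{k,\ell}$ leaves for which $g_\ell(c):=\E_c[f_\ell(X_L)]$ is sloped. Consequently, unless $\nu$ is a point mass, $f_\ell$ violates \eqref{eq:zero} for some $c$.
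\end{theorem}

\begin{proof}
For $1\le i<q$, let $p_i(c)=c^i-\frac1q\sum_{t=1}^q t^i$. Together with the constant $1$, these functions form a basis of $\mathbb R^{[q]}$. Let $B$ be the matrix with
\[
Bp_i=p_{i+1}\quad(2\le i<k),\qquad Bp_k=p_1,
\]
that sends the other basis vectors, including $1$ and $p_1$, to zero. Let $J$ be the matrix with all entries $1/q$. Put $M=J+\eta B$, with $\eta>0$ small enough that all entries are positive.

Then $M1=1$, so $M$ is stochastic. Since $Mp_i=\eta Bp_i$, the matrix $M^k$ annihilates every $p_i$ and so has rank one. The rows of $M$ are distinct because $Mp_k=\eta p_1$ is injective. We need two more properties.
\begin{enumerate}
\item[(a)] For $1\le r<k$, some function $h_r$ has $M^rh_r$ sloped. Indeed, $M^rp_{k+1-r}=\eta^rp_1$.
\item[(b)] If $g$ is sloped then so is $M^{k-1}(g^2)$. Indeed, $g^2=\alpha+\beta p_1+\gamma p_2$ with $\gamma\ne0$, and so $M^{k-1}(g^2)=\alpha+\gamma\eta^{k-1}p_1$.
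\end{enumerate}

We now construct $f_\ell$ so that all of its leaves lie in the subtree of one child of the root. For $\ell<k$, take $f_\ell=h_\ell(X_v)$ for a single leaf $v$ and use (a). To pass from depth $\ell$ to depth $\ell+k-1$, choose a vertex $u$ at depth $k-1\ge1$. Its subtree has depth $\ell$. Place two copies of $f_\ell$ in this subtree, using different children of $u$, and let $f_{\ell+k-1}$ be their product. It uses $2D_{k,\ell}=D_{k,\ell+k-1}$ leaves, all below $u$. The two copies are independent given $X_u$, so
\[
g_{\ell+k-1}=M^{k-1}(g_\ell^2),
\]
which is sloped by (b).

For $f=f_\ell$, the left side of \eqref{eq:zero} equals $\nu(c)\big(g_\ell(c)-\E[g_\ell(X_\rho)]\big)$. Since $g_\ell$ is injective, this vanishes for at most one $c$ in the support of $\nu$.
\end{proof}

\begin{remark}[The channel $M_0$]
The channel of Example~\ref{ex:chain} also satisfies (a) and (b), with $k=2$. For $s(c)=2-c$ we have $M_0s=0$ and $M_0(s^2)=(1+s)/2$, so $M_0((a+bs)^2)=a^2+b^2(1+s)/2$. For this channel, the least degree that correlates with the root is therefore exactly $2^{\ell-1}$, at every depth and every arity.
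\end{remark}

\section{Unknown Tree Setting}\label{sec:unknown}

\begin{theorem}\label{thm:unknown}
In the model of Definition~\ref{def:repeated}, suppose that $M^k$ has rank one. If a set $U$ of coordinates contains fewer than $D_{k,\ell}$ coordinates from each sample, then $\mathbb X_U$ is independent of $Y^*$. In particular, $\E[f(\mathbb X)(\bone(Y^*=c)-1/q)]=0$ for every color $c$ and every $f$ of degree less than $D_{k,\ell}$.
\end{theorem}

\begin{proof}
Condition on $Y^*$, on $\tau$ and on the $m$ root colors. The broadcasts are then independent, and $U$ reads a fixed set of fewer than $D_{k,\ell}$ leaves from each. By Theorem~\ref{thm:indep}, the joint law of these leaf colors depends only on $\tau$. This remains true after the independent noise is applied to each of them. As $\tau$ is independent of $Y^*$, so is $\mathbb X_U$. The last claim follows by summing over the terms of $f$.
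\end{proof}

\begin{thebibliography}{9}

\bibitem{HM1}
H.~Huang and E.~Mossel.
Low degree hardness for broadcasting on trees.
arXiv:2402.13359, 2024.

\bibitem{HM2}
H.~Huang and E.~Mossel.
Optimal low degree hardness for broadcasting on trees.
arXiv:2502.04861, 2025. Extended abstract in \emph{Conference on Learning Theory}, 2025.

\bibitem{KS}
H.~Kesten and B.~P. Stigum.
Additional limit theorems for indecomposable multidimensional Galton--Watson processes.
\emph{Annals of Mathematical Statistics}, 37:1463--1481, 1966.

\bibitem{KM}
F.~Koehler and E.~Mossel.
Reconstruction on trees and low-degree polynomials.
In \emph{Advances in Neural Information Processing Systems}, 2022.
arXiv:2109.06915. Statement numbers refer to the arXiv version.

\bibitem{Mossel}
E.~Mossel.
Reconstruction on trees: beating the second eigenvalue.
\emph{Annals of Applied Probability}, 11:285--300, 2001.

\bibitem{MP}
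E.~Mossel and Y.~Peres.
Information flow on trees.
\emph{Annals of Applied Probability}, 13:817--844, 2003.
arXiv:math/0107033. Statement numbers refer to the arXiv version.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences}, 26:362--391, 1983.

\bibitem{Wein}
A.~S. Wein.
Computational complexity of statistics: new insights from low-degree polynomials.
arXiv:2506.10748, 2025.

\end{thebibliography}

\end{document}
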